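\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\om{\omega}
\def\ep{\varepsilon}
\def\lam{\lambda}
\def\na{\nabla}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\mass{\mathfrak m}
\def\cQ{\mathcal Q}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Extremal functions for the Moser--Trudinger inequality on asymptotically flat manifolds: scalar curvature, mass and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

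\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 46E35, 53C21, 35J92.}
\footnote{\emph{Key words and phrases}: Moser--Trudinger inequality, extremal function, scalar curvature, positive mass theorem, Schwarzschild space.}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
We study the attainability of
\[
MT(M,\be,\al)=\sup_{\|\na u\|_N^N+\|u\|_N^N\le1}\int_M\Phi_N\big(\be(1+\al\|u\|_N^N)^{\frac1{N-1}}|u|^{\frac N{N-1}}\big)\,dV
\]
on an asymptotically flat manifold $M$ of dimension $N\ge3$ with nonnegative scalar curvature. Here $\Phi_N$ is the truncated exponential and $\be$ is any exponent up to and including the critical one. The answer depends on the dimension. For $N=3,4$ we prove that extremal functions exist on every such manifold for small $\al\ge0$, and that $\R^N$ is the unique minimizer of $MT(\cdot,\be,0)$ among them. For every $N\ge7$ both statements are false: the Schwarzschild space of large mass has the Euclidean constant and carries no extremal function. In all dimensions, a manifold with one end and positive mass has extremal functions once its metric is scaled down enough. The proofs combine the positive mass theorem, a second order expansion of the P\'olya--Szeg\H o deficit, and a log-convexity property of the Euclidean extremal functions.
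\end{abstract}

\section{Introduction}

Let $\om$ be the area of the unit sphere of $\R^N$ and $\be_N=N\om^{1/(N-1)}$. On a bounded domain, Trudinger \cite{T} showed that functions in $W_0^{1,N}$ are exponentially integrable, and Moser \cite{Mo} identified $\be_N$ as the largest admissible exponent. Extremal functions for Moser's inequality were found by Carleson and Chang \cite{CC} on the ball, by Flucher \cite{Fl} and Lin \cite{Lin} on general domains, and by Li \cite{Li} on closed manifolds.

When the volume is infinite, one uses the full Sobolev norm and the function $\Phi_N(t)=e^t-\sum_{j=0}^{N-2}t^j/j!$. For a complete Riemannian manifold $(M,g)$ of dimension $N$, $0<\be\le\be_N$ and $0\le\al<1$, put
\begin{equation}\label{eq:MT}
MT(M,\be,\al)=\sup_{\|\na u\|_N^N+\|u\|_N^N\le1}\int_M\Phi_N\big(\be(1+\al\|u\|_N^N)^{\frac1{N-1}}|u|^{\frac N{N-1}}\big)\,dV.
\end{equation}
The finiteness of $MT(\R^N,\be_N,0)$ is due to Ruf \cite{Ruf} and to Li and Ruf \cite{LR}. The term with $\al$, modelled on the inequality of Adimurthi and Druet \cite{AD}, was added by do \'O and de Souza \cite{dOdS}. For $N\ge3$ the supremum $MT(\R^N,\be,0)$ is attained for every $\be\le\be_N$, by \cite{LR} and by Ishiwata \cite{I}. Nguyen \cite{Ng} and Lu and Zhu \cite{LZ} obtained critical extremal functions on $\R^N$ for small $\al>0$. Recent work on $\R^2$ treats $L^p$ perturbations \cite{CJLZ} and uniqueness for the scale invariant inequality \cite{CZZ}. In these existence proofs symmetrization comes first. It prevents a maximizing sequence from travelling to infinity, so that only concentration and vanishing have to be excluded.

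On noncompact manifolds the inequality itself has been studied by Yang \cite{Ya}, Krist\'aly \cite{Kr}, Li and Lu \cite{LL,LL2}, and Morpurgo and Qin \cite{MQ}. These papers concern its validity. Extremal functions raise a different difficulty: a maximizing sequence may now escape, and the geometry has to decide whether it does.

We investigate this on the manifolds closest to $\R^N$. We call a complete connected smooth manifold without boundary \emph{asymptotically flat} if, outside a compact set, it consists of finitely many ends (at least one), each diffeomorphic to the exterior of a ball in $\R^N$, on which
\[
|\pa^\gamma(g_{ij}-\de_{ij})|\le C_\gamma|x|^{-\tau-|\gamma|}\quad\text{for all }\gamma,\qquad\text{with some }\tau>\tfrac{N-2}2 .
\]
The basic example is the Schwarzschild space of mass $\mass>0$,
\[
M_\mass=\Big(\R^N\setminus\{0\},\ \big(1+\tfrac\mass2|x|^{2-N}\big)^{\frac4{N-2}}\de\Big).
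\]
It is scalar flat and has two ends. Its quotient by the free isometric involution $x\mapsto-(\mass/2)^{2/(N-2)}x/|x|^2$ has one end.

The isoperimetric problem suggests what to expect. In an asymptotically flat three-manifold with nonnegative scalar curvature, isoperimetric regions exist for all volumes \cite{Shi,CCE}. Our first theorem gives the corresponding statement for \eqref{eq:MT}, together with a rigidity statement.

\begin{theorem}\label{thm1}
Let $N\in\{3,4\}$ and $0<\be\le\be_N$. Let $M$ be an asymptotically flat manifold of dimension $N$ with nonnegative scalar curvature, not isometric to $\R^N$. Then
\[
MT(M,\be,0)>MT(\R^N,\be,0),
\]
and there is $\al_0>0$ such that $MT(M,\be,\al)$ is attained for $0\le\al<\al_0$.
\end{theorem}

In high dimensions this fails, already for the model space.

\begin{theorem}\label{thm2}
Let $N\ge7$ and $0<\be\le\be_N$. There is $\mass_0$ such that for all $\mass\ge\mass_0$
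\[
MT(M_\mass,\be,0)=MT(\R^N,\be,0),
\]
and $MT(M_\mass,\be,0)$ is not attained. The same holds for the one-ended quotient of $M_\mass$.
\end{theorem}

Both theorems use a criterion which is valid in every dimension $N\ge3$.

\begin{theorem}\label{thm3}
Let $N\ge3$, $0<\be\le\be_N$, and let $(M,g)$ be asymptotically flat.
\begin{description}
\item (i) $MT(M,\be,0)\ge MT(\R^N,\be,0)$. If this inequality is strict, then $MT(M,\be,\al)$ is attained for all sufficiently small $\al\ge0$.
\item (ii) If $M$ has one end, integrable scalar curvature and positive ADM mass, then the inequality is strict for $(M,\lam^{-2}g)$ whenever $\lam$ is large.
\end{description}
\end{theorem}

Thus for $N\ge7$ the one-ended Schwarzschild space has extremal functions when its mass is small and loses them when its mass is large. We leave the dimensions $5$ and $6$ open. Our arguments lead there to the sign of the one-dimensional functional \eqref{eq:Q}, which we have not determined. Nor do we determine the optimal $\al_0$.

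Let us describe the proofs. Concentration is excluded without Green functions or blow-up analysis: a concentrating sequence supplies a small set, and the capacitary potential of this set yields a better competitor. This combines the bound of Carleson and Chang with the transplantation idea of \cite{Fl,Lin}. It remains to compare $M$ with $\R^N$. We place a Euclidean extremal function $U$ at a distant point where the curvature is nonzero and varies slowly. In Theorem \ref{thm1} the positive mass theorem provides such points. To first order only the scalar curvature matters. To second order the Weyl curvature always helps, while the effect of the traceless Ricci curvature is given by a functional $\cQ$ that depends on $U$. We show that $\cQ$ takes negative values for $N=3,4$ and is positive for $N\ge7$. As $U$ is not explicit, the second fact needs a new property of $U$: its derivative with respect to $|x|^{N/(N-1)}$ is log-convex in absolute value.

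Some of these steps have precedents. A strict inequality at infinity was used by Zhang \cite{Zh} for the logarithmic Sobolev inequality, and Cheng \cite{Ch} derived rigidity from small scale expansions of Gagliardo--Nirenberg quotients. The problem \eqref{eq:MT} has a fixed length scale, so small scale expansions do not apply to it directly. For the area functional, expansions like the one in Section \ref{s4} appear in \cite{Fu,Na,BE,CE}. For $N=2$, where the operator is linear, the ground states are completely monotone in $|x|^2$ \cite{CZZ}. Our log-convexity is a quasilinear substitute for this, with a different proof.

We use the following notation. Throughout, $N\ge3$ and $\be$ are fixed, $m=N-1$, $N'=N/m$ and $\|u\|^N=\|\na u\|_N^N+\|u\|_N^N$. We set
\[
F(u)=\Phi_N(\be|u|^{N'}),\qquad J(u)=\int_MF(u),\qquad S(M)=MT(M,\be,0),\qquad S_0=S(\R^N).
\]
We recall from \cite{I} and \cite[Proposition 2.1]{Ng} that $S_0>\be^m/m!$. For a set $E$ of perimeter $P(E)$ we put $\iota(E)=P(E)/(\be_N|E|)^{m/N}$, so that $\iota=1$ for Euclidean balls. We write $u^*$ for the symmetric decreasing function on $\R^N$ equimeasurable with $u\ge0$. The scalar curvature is $R$, and $\la\cdot\ra$ is the mean over the unit sphere.

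Section \ref{s2} contains the compactness theory and the proof of Theorem \ref{thm3}(i). Section \ref{s3} deals with the Euclidean extremal functions. Theorems \ref{thm1} and \ref{thm3}(ii) are proved in Section \ref{s4}, and Theorem \ref{thm2} in Section \ref{s5}.

\section{A criterion for attainability in the subcritical and critical cases}\label{s2}

Let $\cM_\Lambda$ be the class of complete noncompact $N$-manifolds with $|\Rm|+|\na\Rm|\le\Lambda$ and injectivity radius at least $1/\Lambda$. Estimates in this section are uniform over this class. We may restrict attention to nonnegative functions.

Put $\hat J(u)=J(u)-\frac{\be^m}{m!}\|u\|_N^N\ge0$. The power series of $\Phi_N$ gives $J(\sigma^{1/N}u)\le\sigma J(u)$ for $0\le\sigma\le1$. Testing $S(M)$ with $u/\|u\|$, it also gives
\begin{equation}\label{eq:hom}
J(u)\le\sigma S(M)-(\sigma^{-1/m}-1)\hat J(u),\qquad\sigma=\|u\|^N\in(0,1].
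\end{equation}
We shall use the P\'olya--Szeg\H o argument in its level by level form: for a.e.\ $s$,
\begin{equation}\label{eq:PS}
\int_{\{u^*=s\}}|\na u^*|^m\le\iota(\{u>s\})^{-N}\int_{\{u=s\}}|\na u|^m .
\end{equation}

Take a partition of unity $\chi_i$ subordinate to balls of small radius $\rho$, with $\sum|\na\chi_i|\le C/\rho$. The Euclidean $BV$ Sobolev inequality, applied to each $\chi_i1_E$ in normal coordinates, gives $(\be_N|E|)^{m/N}\le(1+C\rho^2)(P(E)+C|E|/\rho)$. Choosing $\rho=|E|^{1/(3N)}$ we find $\de,C,t_0>0$ such that
\begin{equation}\label{eq:iso}
\iota(E)^N\ge\gamma(t)^m\quad\text{if }|E|\le e^{-t},\ t\ge t_0,\qquad\text{where }\gamma(t)=1-Ce^{-\de t}\ge\tfrac12 .
\end{equation}
Let $u^\sharp(V)$ be the value of $u^*$ on the sphere enclosing volume $V$, and put $w(t)=\be_N^{1/N'}u^\sharp(e^{-t})$. By \eqref{eq:PS} and \eqref{eq:iso},
\begin{equation}\label{eq:1D}
\int_t^\infty\gamma^m(w')^N\le\int_{\{u>u^\sharp(e^{-t})\}}|\na u|^N,\qquad t\ge t_0 .
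\end{equation}
Since $w(t_0)\le C\|u\|_N$, H\"older's inequality yields, for $t\ge t_0$,
\begin{equation}\label{eq:point}
w(t)\le C\|u\|_N+\|\na u\|_N(t+C)^{1/N'},\qquad\text{and hence}\quad w(t)^{N'}\le\|u\|^{N'}(t+C).
\end{equation}

We call a family of functions \emph{subcritical} if $\|u\|_N\le2$ and $\be\|\na u\|_N^{N'}/\be_N$ is bounded by a constant less than $1$. For such a family \eqref{eq:point} gives $\mu>1$ with
\begin{equation}\label{eq:UI}
\int_{\{u>1\}}e^{\mu\be u^{N'}}\le C .
\end{equation}
Consequently $F(u)$ is uniformly integrable, $J(u)\to0$ as $\|u\|_N\to0$, and $\hat J(u)\to0$ as $\|u\|_{NN'}\to0$. The convex function $\sigma\mapsto J(\sigma u)$ is uniformly Lipschitz on a fixed interval $[0,\sigma_0]$ with $\sigma_0>1$.

The next lemma excludes concentration.

\begin{lemma}\label{noconc}
Let $M_k\in\cM_\Lambda$ and $u_k\in W^{1,N}(M_k)$, with $\|u_k\|\le1$ and $\|u_k\|_N\to0$. Along a subsequence, $J(u_k)$ has a finite limit, which is less than $\liminf S(M_k)$.
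\end{lemma}

\begin{proof}
A fixed bump function shows that $\liminf S(M_k)>0$. If $\be<\be_N$, then $J(u_k)\to0$. So let $\be=\be_N$, and put $H=\sum_{j=1}^m1/j$.

Choose $t_k\to\infty$ so slowly that $h_k=u_k^\sharp(e^{-t_k})\to0$. Choose $E_k$ of volume $e^{-t_k}$ with $\{u_k>h_k\}\subset E_k\subset\{u_k\ge h_k\}$. Define $T_k$ by
\[
\min\{\|v\|^N:v\ge1\text{ a.e.\ on }E_k\}=(\be_N/T_k)^m,
\]
and let $v_k$, with $0\le v_k\le1$, be the minimizer. By \eqref{eq:point} for $v_k$ we have $T_k\le t_k+C$. We may therefore assume that $c_k=e^{T_k-t_k}\to c\in[0,\infty)$.

\emph{Step 1: $\limsup J(u_k)\le ce^H$.} Let $w_k$ correspond to $u_k$. Define $\tilde w_k$ to be linear on $[0,T_k]$ with $\tilde w_k(0)=0$, and by
\[
\tilde w_k\Big(T_k+\int_{t_k}^t\gamma^{-1}\Big)=w_k(t),\qquad t\ge t_k .
\]
The integral of $(\tilde w_k')^N$ over $[0,T_k]$ equals $h_k^N(\be_N/T_k)^m\le\|\min(u_k,h_k)\|^N$. Together with \eqref{eq:1D} this gives $\int_0^\infty(\tilde w_k')^N\le1$. Since $\int_{t_k}^\infty(\gamma^{-1}-1)\to0$,
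\[
J(u_k)\le C\|u_k\|_N^N+(1+o(1))\,c_k\int_{T_k}^\infty e^{\tilde w_k^{N'}-t}\,dt .
\]
If $c=0$, we conclude by Moser's inequality. If $c>0$, then $T_k\to\infty$ and $\int_0^A(\tilde w_k')^N\to0$ for each $A$. For such sequences the estimate of Carleson and Chang \cite{CC} states that $\limsup\int_0^\infty e^{\tilde w_k^{N'}-t}dt\le1+e^H$. The interval $[0,T_k]$ contributes at least $1-o(1)$, and Step 1 follows.

\emph{Step 2: $\liminf S(M_k)>ce^H$.} We may assume $c>0$. Put $\psi=T_kv_k$, so that $\|\psi\|^N=\be_N^mT_k$. If $f$ is Lipschitz and $f(0)=0$, then $f(\psi)-f(T_k)\psi/T_k$ is an admissible variation of $\psi$. Thus
\begin{equation}\label{eq:flux}
\int f'(\psi)|\na\psi|^N+\int f(\psi)\psi^m=\be_N^mf(T_k).
\end{equation}
Let $\phi$ be Lipschitz and nondecreasing with $\phi(0)=0$, and take $f(s)=\int_0^s(\phi')^N$. Since $\phi(s)^N\le s^mf(s)$, we get
\begin{equation}\label{eq:transplant}
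\|\phi(\psi)\|^N\le\be_N^m\int_0^{T_k}(\phi')^N .
\end{equation}
Let $V(s)=|\{\psi>s\}|$. From \eqref{eq:transplant} and \eqref{eq:point} for $\min(\psi,s)$ we obtain $V(s)\le Ce^{-s}$ for large $s$. By \eqref{eq:flux}, $\int_{\{\psi=s\}}|\na\psi|^m\le\be_N^m$ for a.e.\ $s$. The coarea formula, H\"older's inequality and \eqref{eq:iso} then give
\[
-V'/V\ge\iota(\{\psi>s\})^{N'}\ge1-Ce^{-\de s}.
\]
We integrate up to $T_k$, where $V(T_k-)\ge e^{-t_k}$. For a fixed $s_0$ this yields
\begin{equation}\label{eq:vol}
V(s)\ge c_ke^{-s}(1-Ce^{-\de s})\ge\tfrac12c_ke^{-s},\qquad s_0\le s<T_k .
\end{equation}

For a large parameter $b$ put $x=e^{(s-b)/m}$ and
\[
\sigma(s)=\int_0^s\frac{ds}{1+x}\ge s-m\log(1+x),\qquad\ell=\int_0^\infty(\sigma')^N=b-mH+O(e^{-b/m}).
\]
Take $\phi=\ell^{-1/N}\sigma$. By \eqref{eq:transplant}, $\be_N^{-1/N'}\phi(\psi)$ is admissible, so
\[
S(M_k)\ge\int_0^{T_k}\big(\Phi_N(\phi^{N'})\big)'\,V\,ds .
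\]
The interval $(0,s_0)$ contributes at least $V(s_0)\phi(s_0)^N/m!\ge c'/b$, with $c'>0$ independent of $b$ and of large $k$. On $(b/2,T_k)$ we insert \eqref{eq:vol}, let $k\to\infty$ and integrate by parts. Young's inequality gives $\phi^{N'}\ge N'\sigma-\ell/m$, whence
\[
e^{\phi^{N'}-s}\ge e^{H+O(e^{-b/m})}\,x(1+x)^{-N},\qquad\int_{b/2}^\infty x(1+x)^{-N}ds=1+O(e^{-b/2m}).
\]
The boundary term is exponentially small in $b$, because $\phi(b/2)^{N'}\le(2^{-1/m}+o(1))b/2$. So is the effect of replacing $\Phi_N$ by the exponential, because $\phi^{N'}\le Cb$. Therefore
\[
\liminf S(M_k)\ge ce^H-Ce^{-\de'b}+c'/b
\]
for some $\de'>0$, and the right side exceeds $ce^H$ when $b$ is large.
\end{proof}

A sequence in the unit ball with $\|u_k\|_N$ bounded below is subcritical. Hence Lemma \ref{noconc} also shows that $S(M)$ is bounded on $\cM_\Lambda$.

We shall twice use the following splitting, as in \cite{Lions}. Let $u_k$ be subcritical with $\|u_k\|\to1$, and let $x_k\in M_k$. Along a subsequence, the limit
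\[
\theta=\lim_{\rho\to\infty}\lim_{k\to\infty}\int_{B_\rho(x_k)}(|\na u_k|^N+u_k^N)
\]
exists. Cut off in the annuli $B_{2\rho_k}\setminus B_{\rho_k}$, where $\rho_k\to\infty$ so slowly that their mass tends to zero. By \eqref{eq:UI} we get
\begin{equation}\label{eq:split}
u_k=u_k'+u_k'',\quad\|u_k'\|^N\to\theta,\quad\|u_k''\|^N\to1-\theta,\quad J(u_k)=J(u_k')+J(u_k'')+o(1).
\end{equation}

\begin{proposition}\label{tight}
Let $M_k\in\cM_\Lambda$ satisfy $S(M_k)\ge S_0$. Let $\|u_k\|=1$ and $J(u_k)-S(M_k)\to0$. Then a subsequence of $u_k$ is subcritical, and there are points $x_k$ for which $\theta=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{noconc}, $\|u_k\|_N$ is bounded below, so $u_k$ is subcritical. As $\hat J(u_k)\ge S_0-\be^m/m!-o(1)$, the norms $\|u_k\|_{NN'}$ are bounded below as well. Summing the local Sobolev inequalities over a cover by unit balls, we find $x_k$ with $\int_{B_1(x_k)}u_k^{NN'}\ge c>0$. Thus $\theta>0$ and $\hat J(u_k')\ge c'>0$. If $\theta<1$, then \eqref{eq:hom} and \eqref{eq:split} give $J(u_k)\le S(M_k)-(\theta^{-1/m}-1)c'+o(1)$, which is a contradiction.
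\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(i)]
Moving bounded, compactly supported test functions far into an end gives $S(M)\ge S_0$. Conversely, let $v_k$ be a subcritical sequence whose supports leave every compact set, with $\|v_k\|^N\to\vartheta\le1$. Apply \eqref{eq:hom} in $\R^N$ to the restriction of $\sigma v_k$ to each end, with $\sigma<1$, and let $\sigma\to1$. This gives
\begin{equation}\label{eq:escape}
\limsup J(v_k)\le\vartheta S_0 .
\end{equation}

Assume $S(M)>S_0$. Write $A(u)=(1+\al\|u\|_N^N)^{1/N}$ and $J_\al(u)=J(A(u)u)$. As observed in \cite{Ng}, $\|u\|\le1$ implies $\|\na(Au)\|_N^N+(1-\al)\|Au\|_N^N\le1$. So $Au$ lies in the unit ball for the metric $g_\al=(1-\al)^{2/N}g$, and in particular $MT(M,\be,\al)<\infty$.

If $\al_k\to0$, almost maximizers for $S(M,g_{\al_k})$ are subcritical by Lemma \ref{noconc}. Hence $\limsup S(M,g_{\al_k})\le S(M)$. Applying Lemma \ref{noconc} on $(M,g_{\al_k})$ once more, we see that there are $\al_1,a_1>0$ with
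\[
\al\le\al_1,\quad\|u\|\le1,\quad J_\al(u)\ge S(M)-a_1\qquad\Longrightarrow\qquad\|u\|_N^N\ge a_1 .
\]
For these $u$ we have $\|\na(Au)\|_N^N\le1-(1-\al_1)a_1$. Thus the functions $Au$ form one subcritical family, independent of $\al$.

Fix $\al\le\al_1$ and put $S_\al=MT(M,\be,\al)\ge S(M)$. Take a maximizing sequence with $\|u_k\|=1$, $u_k\rightharpoonup u_0$ and $\|u_k\|_N^N\to a$, and split it around a fixed point. By \eqref{eq:UI}, $J(A(u_k)u_k')\to J((1+\al a)^{1/N}u_0)$. Also
\[
\limsup J(A(u_k)u_k'')\le(1-\theta)(S_0+C\al),
\]
with $C$ independent of $\al$. Indeed, this is \eqref{eq:escape} when $(1+\al a)(1-\theta)\le1$. Otherwise $\theta\le\al$, and it follows from \eqref{eq:escape} and the Lipschitz bound for $\sigma\mapsto J(\sigma u)$.

For small $\al$ we have $(1-\al)S_\al>S_0+C\al$, which rules out $\theta=0$. Put $v=\theta^{-1/N}u_0$, so that $\|v\|\le1$. Since $a\le\|u_0\|_N^N+1-\theta$,
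\[
(1+\al a)\theta\le\sigma(1+\al\|v\|_N^N),\qquad\sigma:=\theta(1+\al(1-\theta))\le1-(1-\al)(1-\theta).
\]
Therefore $S_\al\le\sigma J_\al(v)+(1-\theta)(S_0+C\al)$. As $J_\al(v)\le S_\al$, this forces $\theta=1$, and then $J_\al(v)=S_\al$.
\end{proof}

\section{The Euclidean extremal functions}\label{s3}

We begin with uniform estimates, which apply in particular to a fixed extremal function on $\R^N$.

\begin{lemma}\label{reg}
In Proposition \ref{tight}, assume that each $u_k$ is a maximizer. Then
\begin{equation}\label{eq:EL}
-\Delta_Nu_k+u_k^m=\lam_kF'(u_k),\qquad0<\lam_k\le\frac1{NS_0}.
\end{equation}
The $u_k$ are uniformly bounded in $C^{1,\eta}$ for some $\eta>0$, and $u_k(x)\le Ce^{-c\,d(x,x_k)}$ for large $k$.
\end{lemma}

\begin{proof}
The multiplier satisfies $1/\lam_k=\int u_kF'(u_k)\ge NJ(u_k)\ge NS_0$. By \eqref{eq:UI}, the right side of \eqref{eq:EL} is bounded on unit balls in some $L^q$ with $q>1$. The estimates of \cite{Se,To} give uniform $L^\infty$ and $C^{1,\eta}$ bounds. Then $|\Delta_Nu_k|\le Cu_k^m$, and so $u_k(x)\le C\|u_k\|_{L^N(B_1(x))}$.

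Since $\theta=1$, $u_k$ is small outside a ball $B_{\rho_0}(x_k)$ of fixed radius. There $\Delta_Nu_k\ge cu_k^m$, because $\be^m/(m!S_0)<1$. Let $\mathcal E(\rho)$ be the integral of $|\na u_k|^N+u_k^N$ outside $B_\rho(x_k)$. Testing with a cut-off of $u_k$ gives $\mathcal E(\rho+1)\le C(\mathcal E(\rho)-\mathcal E(\rho+1))$ for $\rho\ge\rho_0$. Hence $\mathcal E$, and with it $u_k$, decays exponentially.
\end{proof}

Let $U=U(r)$ be any symmetric decreasing maximizer for $S_0$. It is positive by the Harnack inequality. By \eqref{eq:EL},
\begin{equation}\label{eq:ODE}
r^m|U'(r)|^m=\int_0^rs^mU^m\varphi(\log U)\,ds,\qquad\varphi(t)=\sum_{j\ge0}a_je^{jN't}-1,
\end{equation}
where all $a_j>0$ and $a_0<1$. The integrand changes sign once, from positive to negative. So $U'<0$ for $r>0$, and the energy density
\[
e(r)=\om r^m|U'(r)|^N
\]
is positive and decays exponentially. By the theorem of Brothers and Ziemer \cite{BZ}, every nonnegative maximizer is a translate of such a $U$.

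Put $\xi=cr^{N'}$, where $N(cN')^m=1$. In the next lemma primes denote derivatives in $\xi$, and
\[
p=-U'>0,\qquad y=p/U,\qquad b=-p'/p .
\]
Equation \eqref{eq:ODE} becomes $p(\xi)^m=m\int_0^1t^{m-1}(U^m\varphi(\log U))(t\xi)\,dt$. Thus $U$ is smooth in $\xi\in[0,\infty)$, and
\begin{equation}\label{eq:yb}
y^m(1-\xi b)=\varphi(\log U),\qquad y'=y(y-b).
\end{equation}

\begin{lemma}\label{logconvex}
We have $b\ge y>0$ and $b'\le0$. In other words, $U$ and $p$ are log-convex functions of $\xi$.
\end{lemma}

\begin{proof}
We use an elementary principle. Suppose that $\xi f''+\mathsf af'=\mathsf c\,\Xi$ on $[0,\infty)$, where $\mathsf a(0)>0$ and $\mathsf c>0$, and that $\Xi$ is strictly increasing on every interval where $f'>0$. Then $f'$, once positive, stays positive. Indeed, $\Xi\ge0$ at the left end of a maximal interval on which $f'>0$. At a finite right end we would then have $\Xi>0$ and $f'=0$, hence $f''>0$, which is impossible.

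Let $\varphi_1,\varphi_2$ be the first two derivatives of $\varphi$, evaluated at $\log U$, and let $\Gamma=\varphi_2/\varphi_1>0$. The derivative of $\varphi$ is a positive sum of increasing exponentials, so it is increasing and log-convex. Hence $\varphi_1$ and $\Gamma$ are nonincreasing in $\xi$.

By \eqref{eq:yb}, $y^m-\xi y^N+\xi y^{m-1}y'=\varphi(\log U)$. Differentiating gives
\[
\xi y''+\mathsf ay'=y^{2-m}(y^m-\varphi_1),\qquad\mathsf a(0)=N,
\]
and the principle applies. If $y'>0$ somewhere, then $y$ is bounded below at infinity. Since $\varphi\ge-1$, we get $y'\ge y^2/2$ for large $\xi$, and $y$ blows up in finite time. Therefore $y'\le0$, that is, $b\ge y$.

Differentiating the first equation in \eqref{eq:yb} gives
\begin{equation}\label{eq:Z}
b+\xi b'+m(b-y)(1-\xi b)=Z:=\varphi_1y^{1-m}>0 .
\end{equation}
With $X=(m+\Gamma)y-(m-1)b$ we have $Z'=Z(y-X)$. We differentiate \eqref{eq:Z} and use $-my'(1-\xi b)=y(Z-b-\xi b')$. The result is
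\[
\xi b''+\mathsf ab'=b\big(mb-(m-1)y\big)-ZX,\qquad\mathsf a(0)=m+2 .
\]
On an interval where $b'>0$, the first term on the right is strictly increasing. There we also have $X'\le-(m+\Gamma)y(b-y)$ and
\[
X(y-X)\le y(y-X)\le(m-1)y(b-y),
\]
so that $(ZX)'=Z(X(y-X)+X')\le0$. The principle applies again. If $b'>0$ at some $\xi$, then $b$ increases on $[\xi,\infty)$. This gives $U(\xi)=\int_\xi^\infty p<p(\xi)/b(\xi)$, contrary to $b\ge y$.
\end{proof}

The functional that governs the effect of the Ricci curvature is
\begin{equation}\label{eq:Q}
\begin{gathered}
\cQ(z)=\int_0^\infty e(r)\Big[\frac{N+1}{2r^2}z^2+\frac m2(z')^2-\frac r3z+c_Nr^4\Big]dr,\\
c_N=\frac{2N-7}{36(N-2)(N+4)} .
\end{gathered}
\end{equation}
We write $\cQ_{r_1,r_2}$ for the same integral taken over $(r_1,r_2)$.

\begin{proposition}\label{sign}
(i) If $N=3$, then $\cQ(0)<0$. If $N=4$, there is $\psi\in C_c^\infty(0,\infty)$ with $\cQ(r^3/96+\psi)<0$.

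(ii) If $N\ge7$, there is $c_*>0$ such that $\cQ_{r_1,r_2}(z)\ge c_*$ for all $z\in H^1(r_1,r_2)$, whenever $r_1$ is small and $r_2$ is large.
\end{proposition}

\begin{proof}
(i) We have $c_3<0$ and $c_4=1/576$. For $N=4$ the integrand vanishes identically at $z=r^3/96$. The first variation there in the direction $\psi$ is $\frac3{32}\int er^5(r^{-3}\psi)'dr$. It is nonzero for some $\psi$, since $er^5$ is not constant.

(ii) The bracket in \eqref{eq:Q} is at least $z^2/r^2+(z')^2-Cr^4$. By weak compactness and lower semicontinuity, it suffices to prove $\cQ(z)>0$ for every $z$ with $\int_0^\infty e(z^2/r^2+(z')^2)\,dr<\infty$.

We use the variable $s=\log r$, with a dot for $d/ds$. Put $K=NN'$ and $D=K\xi b>0$. Let $\mathbb E$ denote integration against the probability measure $\varpi\,ds$ proportional to $er^4dr$. Then $\varpi$ is proportional to $r^{K+4}p^N$, and by Lemma \ref{logconvex}
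\[
\dot\varpi=(K+4-D)\varpi,\qquad\dot D\le N'D .
\]
Both $\varpi$ and $\varpi/D$ tend to zero as $s\to\pm\infty$, since $D\sim cr^{N'}$ near $r=0$ and $D>K$ for large $r$. We integrate their derivatives and use $K-N'=N$ to find
\begin{equation}\label{eq:mom}
\mathbb E\,D=K+4,\qquad\mathbb E\,D^{-1}\le\frac1{N+4}.
\end{equation}

Write $z=r^3\kappa/3$. Then $\cQ(z)$ is a positive multiple of $18c_N+G$, where
\[
G=\mathbb E\big[(N+1)\kappa^2+m(\dot\kappa+3\kappa)^2-2\kappa\big].
\]
Let $A=\frac{N+3}{N+1}$ and $\eta=\frac{1+A}m$, and let $\sigma$ be a constant to be chosen. We have
\[
m(\dot\kappa+3\kappa)^2\ge2(A\kappa+\sigma)(\dot\kappa+3\kappa)-(A\kappa+\sigma)^2/m .
\]
We integrate the terms containing $\dot\kappa$ by parts. The boundary terms vanish along suitable sequences, because $\varpi(1+\kappa^2)$ is integrable. Since $K=m+2+1/m$, we obtain
\[
G\ge\mathbb E\Big[\big(N+1-A(m+\eta)+AD\big)\kappa^2-2\big(1+\sigma(N+2+\eta)-\sigma D\big)\kappa\Big]-\frac{\sigma^2}m .
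\]
For $N\ge7$ we have $A(1+A)\le\frac{45}{16}<3\le\frac{4m}{m+2}$, which implies $N+1\ge A(m+\eta)$. Minimizing pointwise in $\kappa$ and using \eqref{eq:mom},
\[
-AG\le\mathbb E\frac{(1+\sigma(N+2+\eta)-\sigma D)^2}D+\frac{A\sigma^2}m\le\frac{(1-(2-\eta)\sigma)^2}{N+4}+(1+\eta)\sigma^2 .
\]
The minimum of the right side over $\sigma$ is $\big(N+4+\frac{(2-\eta)^2}{1+\eta}\big)^{-1}$. As $\eta\le\frac38$, this is less than $(N+5.9)^{-1}$. It remains to check that $A(N+5.9)>1/(18c_N)$, that is,
\[
N+7.9+\frac{9.8}{N+1}>N+5.5+\frac{22.5}{2N-7}.
\]
For $N=7$ this reads $16.125>15.71\ldots$, and for $N=8$ it reads $16.98\ldots>16$. For $N\ge9$ the last fraction is less than $2.4$.
\end{proof}

\section{The existence results}\label{s4}

Let $E_r$ be an increasing family of domains whose boundaries $\Sigma_r$ are the regular level sets of a function $r$. If $u$ is a decreasing function of $r$, the coarea formula shows that on the level $\Sigma_r=\{u=s\}$
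\begin{equation}\label{eq:Pi}
\frac{\int_{\{u=s\}}|\na u|^m}{\int_{\{u^*=s\}}|\na u^*|^m}=\Pi(r):=\iota(E_r)^N\cdot\frac{\int_{\Sigma_r}|\na r|^m}{|\Sigma_r|}\Big(\frac{\int_{\Sigma_r}|\na r|^{-1}}{|\Sigma_r|}\Big)^m .
\end{equation}
If $|\na r|$ is uniformly close to $1$, Taylor's formula gives
\begin{equation}\label{eq:var}
\Pi(r)=\iota(E_r)^N\Big(1+\big(\tfrac{mN}2+o(1)\big)\operatorname{Var}_{\Sigma_r}|\na r|^{-1}\Big).
\end{equation}

The first variation of $\iota$ with respect to the metric is well known; see for instance \cite{BE}. For $g=\de+h$ on the unit ball $B$, the linearization of the scalar curvature is $R'(h)=\dv(\dv h-\na\tr h)$. Two integrations by parts show that the linearization of $\log\iota(B)$ is
\begin{equation}\label{eq:lin}
\frac1{2\om}\Big(\int_{\pa B}(\tr h-h(x,x))-m\int_B\tr h\Big)=-\frac1{4\om}\int_B(1-|x|^2)R'(h)\,dx .
\end{equation}
Hence the functional
\[
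\mathcal F(h)=\log\iota(B)+\frac1{4\om}\int_B(1-|x|^2)R_g\,dx,
\]
which is smooth near $0$ in $C^2(\overline B)$, satisfies $\mathcal F(0)=0$ and $\mathcal F'(0)=0$.

We call a sequence of pointed manifolds $(M_k,x_k)$ \emph{slowly varying} if, with $\ep=\ep_k=|\Rm(x_k)|$, there are $L=L_k\to\infty$ and a constant $C$ such that the injectivity radius at $x_k$ is at least $10L$ and
\begin{equation}\label{eq:slow}
L^{-C}\le\ep\le L^{-3},\qquad|\na^j\Rm|\le C\ep L^{-2j}\ \text{ on }B_{10L}(x_k),\quad j=0,1,2 .
\end{equation}
We use normal coordinates $x=\rho\theta$ at $x_k$. By the Jacobi equation, the metric dilated by a factor $1/r$ satisfies, uniformly for $0<r\le L$,
\begin{equation}\label{eq:normal}
g=\de+r^2h_0+o(\ep r^2)\ \text{ in }C^2(B_8),\qquad(h_0)_{ij}=-\tfrac13R_{iajb}(x_k)x^ax^b .
\end{equation}
Let $W$ be the Weyl tensor at $x_k$. Let $q(\theta)=\mathring{\Ric}(\theta,\theta)$ be the traceless Ricci form at $x_k$, which is a spherical harmonic of degree two. Set
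\[
\bar R(r)=\frac{r^{2-N}}{4\om}\int_{B_r}\Big(1-\frac{|x|^2}{r^2}\Big)R\,dx .
\]

\begin{lemma}\label{expansion}
Let $(M_k,x_k)$ be slowly varying, with $R\ge0$. Let $E_r=\{\rho<r+\zeta(r,\theta)\}$ for $r$ in a subinterval of $(0,L]$, where $\zeta=\zeta_k$ is $C^1$ and $\la\zeta\ra=0$. Assume that $\zeta/r$, $\na_\theta\zeta/r$ and $\zeta_r$ tend to zero uniformly. Then, uniformly in $r$,
\begin{equation}\label{eq:exp}
\frac{\Pi(r)-1}N=-(1+o(1))\bar R(r)+\cL[\zeta](r)-c_N'r^4|W|^2+o\big(\ep^2r^4+\mathcal N(r)\big),
\end{equation}
where $c_N'>0$, $\mathcal N=\la\zeta_r^2+r^{-2}(\zeta^2+|\na_\theta\zeta|^2)\ra$ and
\[
\cL[\zeta]=\Big\la\frac{|\na_\theta\zeta|^2-m\zeta^2}{2r^2}+\frac m2\zeta_r^2-\frac r3q\zeta+c_Nr^4q^2\Big\ra .
\]
Moreover,
\begin{equation}\label{eq:Rsq}
r^4R(x_k)^2=o(\bar R(r))+o(\ep^2r^4).
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le\bar R(r)=\frac{r^2R(x_k)}{2N(N+2)}+o(\ep r^2)$ and $\bar R(r)\to0$. This gives \eqref{eq:Rsq}.

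First consider geodesic balls. By \eqref{eq:normal} and $\mathcal F'(0)=0$,
\[
\log\iota(B_r)+\bar R(r)=\tfrac12r^4\mathcal F''(0)(h_0,h_0)+o(\ep^2r^4).
\]
We evaluate the quadratic form on the metric $\de+h_0$, for which $x$ is a normal coordinate system. Gray's formula \cite{Gr} for the volume of a small geodesic ball reads
\[
|B_t|=\frac\om Nt^N\Big(1-\frac{R\,t^2}{6(N+2)}+\frac{8|\Ric|^2-3|\Rm|^2+5R^2-18\Delta R}{360(N+2)(N+4)}t^4+O(t^6)\Big).
\]
Since $P(B_t)=\frac d{dt}|B_t|$, the coefficient of $t^4$ enters $\log\iota(B_t)$ with the factor $5/N$. The term with $\Delta R$ cancels against the term $\frac{t^4\Delta R}{4N(N+2)(N+4)}$ in $\bar R(t)$. Therefore
\[
\tfrac12\mathcal F''(0)(h_0,h_0)=\frac{8|\Ric|^2-3|\Rm|^2}{72N(N+2)(N+4)}+O(R^2)=c_N\la q^2\ra-c_N'|W|^2+O(R^2).
\]
Here we used $|\Rm|^2=|W|^2+\frac4{N-2}|\mathring{\Ric}|^2+O(R^2)$ and $\la q^2\ra=\frac{2|\mathring{\Ric}|^2}{N(N+2)}$.

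Next we pass from $B_r$ to $E_r$. We rescale to $r=1$, so that $\ep$ now stands for $\ep r^2$. The volume element is $\rho^m\mathcal J\,d\rho\,d\theta$, with $\mathcal J=1-\frac16\rho^2\Ric(\theta,\theta)+o(\ep)$ in $C^2$. Thus
\[
P(E_1)=\om\Big\la(1+\zeta)^m\mathcal J(1+\zeta,\theta)\sqrt{1+|\na\zeta|_g^2}\Big\ra,\qquad|E_1|=\om\Big\la\int_0^{1+\zeta}\rho^m\mathcal J\,d\rho\Big\ra .
\]
As $\la\zeta\ra=0$, we get, up to $o(\ep^2+\mathcal N)$,
\begin{align*}
\log\frac{P(E_1)}{P(B_1)}&=\Big\la\frac{m(m-1)}2\zeta^2+\frac12|\na_\theta\zeta|^2-\frac{m+2}6q\zeta\Big\ra,\\
\frac mN\log\frac{|E_1|}{|B_1|}&=\Big\la\frac{m^2}2\zeta^2-\frac m6q\zeta\Big\ra .
\end{align*}
Finally $|\na r|^{-1}=(1+\zeta_r)(1+|\na\zeta|_g^2)^{-1/2}$, and the variance of this function on $\Sigma_1$ is $\la\zeta_r^2\ra+o(\mathcal N)$. Now \eqref{eq:exp} follows from \eqref{eq:var} and \eqref{eq:Rsq}.
\end{proof}

The positive mass theorem enters only through the next lemma.

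\begin{lemma}\label{picking}
A manifold $M$ as in Theorem \ref{thm1} contains points $x_k$ such that $(M,x_k)$ is slowly varying.
\end{lemma}

\begin{proof}
Suppose first that $|\Rm|\le|x|^{-N-1}$ near infinity in every end. Then $R$ is integrable. The ADM mass of an end is a constant multiple of
\[
\lim_{\rho\to\infty}\int_{|x|=\rho}(\Ric-\tfrac12Rg)(x,\nu);
\]
see \cite{MT}. So every end has mass zero. By the rigidity part of the positive mass theorem \cite{SY,Sch,Lee}, a complete asymptotically flat manifold of dimension $3\le N\le7$ with nonnegative integrable scalar curvature and an end of zero mass is Euclidean space. This is excluded.

Hence some end contains points $y_k\to\infty$ with $|\Rm(y_k)|\ge|y_k|^{-N-1}$. Put $\ell=|y_k|^{3/4}$. Starting from $y_k$, move a coordinate distance at most $\ell$ to a point where $|\Rm|$ is more than twice as large, as long as this is possible. Since $\Rm$ is bounded, the process stops after $O(\log|y_k|)$ steps, at a point $x_k$ with $|x_k|\sim|y_k|$. On the coordinate ball of radius $\ell$ about $x_k$ we have $|\Rm|\le2\ep$ and $|\pa^n\Rm|\le C_n\ell^{-n}$ for every $n$. We interpolate with $n=4(N+1)$. On the ball of half the radius this gives, for $j\le2$,
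\[
|\pa^j\Rm|\le C\ep^{1-j/n}\ell^{-j}\le C\ep|y_k|^{-j/2}.
\]
Thus \eqref{eq:slow} holds with $L=|y_k|^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $x_k$ from Lemma \ref{picking}, and $z$ with $\cQ(z)<0$ from Proposition \ref{sign}(i). Apply Lemma \ref{expansion} on $(0,L]$ with $\zeta=z(r)q(\theta)$. Then $\mathcal N\le C\ep^2r^4$. Since $\la|\na_\theta q|^2\ra=2N\la q^2\ra$, the quantity $\cL[\zeta]$ equals $\la q^2\ra$ times the bracket in \eqref{eq:Q}.

Let $\tilde r(r)=r(1+o(1))$ be the radius of the Euclidean ball of volume $|E_r|$. Put $u_k=U(\tilde r(r))-U(\tilde r(L))$ on $E_L$, and $u_k=0$ elsewhere. Then $u_k^*=(U-U(\tilde r(L)))_+$. Hence $\|u_k^*\|\le1$ and $J(u_k)\ge S_0-Ce^{-cL}$. By \eqref{eq:Pi}, \eqref{eq:exp} and \eqref{eq:Rsq},
\begin{align*}
\|u_k\|^N-\|u_k^*\|^N&=\int_0^{\tilde r(L)}(\Pi-1)\,e(\tilde r)\,d\tilde r\\
&\le N\cQ(z)\la q^2\ra-N\big(c_N'|W|^2+R(x_k)^2\big)\int_0^\infty er^4dr+o(\ep^2).
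\end{align*}
The sum $\la q^2\ra+|W|^2+R(x_k)^2$ is comparable to $\ep^2$. So $\|u_k\|^N\le1-c\ep^2$, and \eqref{eq:hom} gives
\[
S(M)\ge\frac{S_0-Ce^{-cL}}{1-c\ep^2}>S_0
\]
for large $k$, because $\ep\ge L^{-C}$. Attainability follows from Theorem \ref{thm3}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(ii)]
We may assume $\tau<N/2$. Extend $g=\de+h$ from a neighborhood of infinity in the end to a smooth metric on $\R^N$. Let $E_r\subset M$ be the region enclosed by the coordinate sphere $|x|=r$. Its volume differs by a constant from that of $B_r\subset\R^N$ in the extended metric. By the definition of the mass, $\int_{B_\rho}R'(h)\,dx\to2m\om\mass$ as $\rho\to\infty$. Therefore \eqref{eq:lin} gives, as in \cite{FST},
\[
\log\iota(E_r)=-\big(\tfrac m2\mass+o(1)\big)r^{2-N}+O(r^{-2\tau}).
\]
The variance in \eqref{eq:var} is also $O(r^{-2\tau})$, and $2\tau>N-2$. Hence $\Pi(r)\le1-cr^{2-N}$ for $r\ge r_0$.

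With $\tilde r$ as above, put $u=U(\tilde r(r)/\lam)$ outside $E_{r_0}$, and extend $u$ by a constant. In the metric $\lam^{-2}g$ we have $u^*=\min(U,U(\tilde r(r_0)/\lam))$. Thus $J(u)\ge S_0-C\lam^{-N}$, while $\|u\|^N\le1-c\lam^{2-N}$. We conclude by \eqref{eq:hom}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s5}

We now have to bound the energy of an unknown function from below. Lemma \ref{expansion} will do this on most levels. For the remaining ones we use the following estimate.

\begin{lemma}\label{almostiso}
Let $(M_k,x_k)$ be slowly varying and scalar flat. For large $k$, every set $E\subset B_\rho(x_k)$ of finite perimeter and positive volume, with $\rho\le L$, satisfies $\iota(E)\ge1-C\ep^2\rho^4$.
\end{lemma}

\begin{proof}
Put $\sigma=\ep\rho^2$. Dilate the normal coordinates so that $E$ has the Euclidean volume of a unit ball. On the image of $B_{4\rho}$ we then have $\|g-\de\|_{C^2}\le C\sigma$. Let $P_0$ be the Euclidean perimeter and $d=P_0(E)-\om\ge0$. If $d$ exceeds a large multiple of $\sigma$, then $\iota(E)\ge1$. So we may assume that $d$ is small.

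By the theorem of Fusco and Julin \cite[Theorem 1.1]{FJ}, there is a Euclidean unit ball $B$, whose center we take as the origin, such that
\[
|E\triangle B|^2+\int_{\pa^*E}|\nu-\hat x|^2\le Cd,\qquad\hat x=x/|x| .
\]
This ball meets $E$, so it lies in the chart. The divergence theorem gives
\[
\int_{B\setminus E}\frac m{|x|}-\int_{E\setminus B}\frac m{|x|}=\frac12\int_{\pa^*E}|\nu-\hat x|^2-d .
\]
Consequently $\int_{E\triangle B}(1+|x|^{-1})\le C\sqrt d$.

Write $P(E)=P_0(E)+\int_{\pa^*E}\psi(x,\nu)$, where $\psi$ is $1$-homogeneous in $\nu$ and is $O(\sigma)$ in $C^2$ for $|\nu|=1$. The vector field $Y(x)=\pa_\nu\psi(x,\hat x)$ satisfies
\[
|\psi(x,\nu)-Y\cdot\nu|\le C\sigma|\nu-\hat x|^2,\qquad|\dv Y|\le C\sigma(1+|x|^{-1}).
\]
Applying the divergence theorem to $Y$ on $E$ and on $B$, we find
\[
P(E)\ge P(B)+d-C\sigma\sqrt d,\qquad|E|_g\le|B|_g+C\sigma\sqrt d .
\]
Hence $\iota(E)\ge\iota(B)+cd-C\sigma\sqrt d\ge\iota(B)-C\sigma^2$. Finally $\log\iota(B)=\mathcal F(g-\de)=O(\sigma^2)$, because $R=0$.
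\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{thm3}(i) it suffices to prove that the supremum is not attained. Suppose that $\mass_k\to\infty$ and that $u_k\ge0$ is a maximizer on $M_k$, where $M_k$ is $M_{\mass_k}$ or its quotient.

\emph{Step 1: the limit.} Let $\mathsf r\ge(2\mass_k)^{1/(N-2)}$ be the area radius of the spheres of symmetry. By scaling from mass one, we have $|\na\mathsf r|\le1$, the injectivity radius is at least $c\,\mathsf r$, balls of radius $\rho$ have volume at most $C\rho^N$, and
\[
|\Rm|=c\,\mass_k\mathsf r^{-N},\qquad|\na^j\Rm|\le C\mass_k\mathsf r^{-N-j}.
\]
So the $M_k$ lie in one class $\cM_\Lambda$, and any choice of base points $x_k$ is slowly varying, with $L=\mathsf r(x_k)^{1/2}$. Since $R=0$ and $W=0$, we have $\la q^2\ra=c\ep^2$.

Take $x_k$ from Proposition \ref{tight}. By Lemma \ref{reg}, a subsequence of $u_k$ converges in $C^1_{\rm loc}$, in normal coordinates. The limit has norm at most $1$, and by the uniform decay its value of $J$ is $\lim S(M_k)\ge S_0$. It is therefore a translate of a symmetric decreasing maximizer $U$. Put $G_k=\{u_k>U(1)\}$, and move $x_k$, by a bounded distance, to a minimum point of $x\mapsto\int_{G_k}d(x,\cdot)^2$. Then
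\begin{equation}\label{eq:bary}
u_k\to U\ \text{ in }C^1_{\rm loc},\qquad\int_{G_k}x\,dV=0,\qquad u_k\le C_0e^{-c_0d(\cdot,x_k)} .
\end{equation}

\emph{Step 2: the middle levels.} Fix $r_1<1<r_2$ as in Proposition \ref{sign}(ii). Since $U'<0$ on $[r_1,r_2]$, for large $k$ there are levels $s_k(r)\to U(r)$ with
\[
\{u_k>s_k(r)\}=\{\rho<r+\zeta_k(r,\theta)\},\qquad\la\zeta_k\ra=0,\qquad r_1\le r\le r_2,
\]
and $\zeta_k\to0$ in $C^1$. The set $G_k$ corresponds to a radius $\bar r_k\to1$. The second relation in \eqref{eq:bary} gives
\[
|\la\theta\,\zeta_k(\bar r_k,\cdot)\ra|\le C\ep+C\la\zeta_k(\bar r_k,\cdot)^2\ra\le C\ep+o(1)\|\zeta_k\|_{H^1},
\]
where the norm is taken on $[r_1,r_2]\times\mathbb S^m$. The form $\la|\na_\theta\zeta|^2-m\zeta^2\ra$ vanishes on harmonics of degree one and is coercive on those of higher degree. The component of degree one is controlled by $\zeta_r$ and the last estimate. Hence, with $\mathcal I_k=\int_{r_1}^{r_2}e\,\cL[\zeta_k]\,dr$,
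\begin{equation}\label{eq:coerc}
\|\zeta_k\|_{H^1}^2\le C(r_1,r_2)\,(|\mathcal I_k|+\ep^2).
\end{equation}
Write $\zeta_k=z_k(r)q+\zeta_k^\perp$ with $\la q\,\zeta_k^\perp\ra=0$. The part $\zeta_k^\perp$ contributes a nonnegative amount to $\cL$. So by Proposition \ref{sign}(ii)
\[
\mathcal I_k\ge\la q^2\ra\,\cQ_{r_1,r_2}(z_k)\ge c_*\la q^2\ra .
\]
Let
\[
\mathcal D_k(s)=\int_{\{u_k=s\}}|\na u_k|^m-\int_{\{u_k^*=s\}}|\na u_k^*|^m .
\]
The energy density of $u_k$ with respect to $r$ converges uniformly to $e$ on $[r_1,r_2]$. By \eqref{eq:Pi}, Lemma \ref{expansion} and \eqref{eq:coerc},
\begin{equation}\label{eq:mid}
\int_{s_k(r_2)}^{s_k(r_1)}\mathcal D_k(s)\,ds=N\mathcal I_k+o\big(\ep^2+\|\zeta_k\|_{H^1}^2\big)\ge c_1\ep^2
\end{equation}
for large $k$. The constant $c_1>0$ does not depend on $r_1$ and $r_2$.

\emph{Step 3: the other levels.} Put $\underline s_k=C_0e^{-c_0L}$ and $\rho(s)=c_0^{-1}\log(C_0/s)$. For $\underline s_k<s<\max u_k$ we have $\{u_k>s\}\subset B_{\rho(s)}(x_k)$ and $\rho(s)\le L$. Integrating \eqref{eq:EL} over this set gives
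\[
\int_{\{u_k=s\}}|\na u_k|^m\le C\int u_k^m\le C\qquad\text{for a.e.\ }s .
\]
By \eqref{eq:PS} and Lemma \ref{almostiso}, $\mathcal D_k(s)\ge-C\ep^2\rho(s)^4$, with $C$ independent of $r_1$ and $r_2$. The function $\rho(s)^4$ is integrable and $\max u_k\to U(0)$. So we can fix $r_1$ so small and $r_2$ so large that, for large $k$, the levels above $\underline s_k$ not covered by \eqref{eq:mid} contribute at least $-c_1\ep^2/2$.

Now let $v_k=(u_k^*-\underline s_k)_+\in W^{1,N}(\R^N)$. We have shown that $\|v_k\|^N\le1-c_1\ep^2/2$. On the other hand,
\[
J(v_k)\ge J(u_k)-C\underline s_k\int u_k^m\ge S_0-Ce^{-c_0L}.
\]
Thus \eqref{eq:hom} in $\R^N$ gives $c_1S_0\ep^2/2\le Ce^{-c_0L}$. This contradicts $\ep\ge L^{-C}$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} Adimurthi and O. Druet, \emph{Blow-up analysis in dimension 2 and a sharp form of Trudinger--Moser inequality}, Comm. Partial Differential Equations {\bf 29} (2004) 295--322.
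\bibitem{BE} S. Brendle and M. Eichmair, \emph{Large outlying stable constant mean curvature spheres in initial data sets}, Invent. Math. {\bf 197} (2014) 663--682.
\bibitem{BZ} J. E. Brothers and W. P. Ziemer, \emph{Minimal rearrangements of Sobolev functions}, J. Reine Angew. Math. {\bf 384} (1988) 153--179.
\bibitem{CC} L. Carleson and S.-Y. A. Chang, \emph{On the existence of an extremal function for an inequality of J. Moser}, Bull. Sci. Math. {\bf 110} (1986) 113--127.
\bibitem{CCE} A. Carlotto, O. Chodosh and M. Eichmair, \emph{Effective versions of the positive mass theorem}, Invent. Math. {\bf 206} (2016) 975--1016.
\bibitem{CZZ} D. Cassani, X. Zhang and R. Zhu, \emph{Uniqueness and nondegeneracy of extremals for the Trudinger--Moser inequality in the plane}, arXiv:2612.03450.
\bibitem{CJLZ} L. Chen, R. Jiang, G. Lu and M. Zhu, \emph{A complete characterization of the existence of extremals for the Trudinger--Moser inequality on $\R^2$ under sharp $L^p$-perturbations}, arXiv:2608.09060.
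\bibitem{Ch} L. Cheng, \emph{On the rigidity of manifolds with respect to Gagliardo--Nirenberg inequalities}, arXiv:2507.05908.
\bibitem{CE} O. Chodosh and M. Eichmair, \emph{On far-outlying CMC spheres in asymptotically flat Riemannian 3-manifolds}, arXiv:1703.09557.
\bibitem{dOdS} J. M. do \'O and M. de Souza, \emph{A sharp inequality of Trudinger--Moser type and extremal functions in $H^{1,n}(\R^n)$}, J. Differential Equations {\bf 258} (2015) 4062--4101.
\bibitem{FST} X.-Q. Fan, Y. Shi and L.-F. Tam, \emph{Large-sphere and small-sphere limits of the Brown--York mass}, Comm. Anal. Geom. {\bf 17} (2009) 37--72.
\bibitem{Fl} M. Flucher, \emph{Extremal functions for the Trudinger--Moser inequality in 2 dimensions}, Comment. Math. Helv. {\bf 67} (1992) 471--497.
\bibitem{Fu} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. {\bf 314} (1989) 619--638.
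\bibitem{FJ} N. Fusco and V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations {\bf 50} (2014) 925--937.
\bibitem{Gr} A. Gray, \emph{The volume of a small geodesic ball of a Riemannian manifold}, Michigan Math. J. {\bf 20} (1973) 329--344.
\bibitem{I} M. Ishiwata, \emph{Existence and nonexistence of maximizers for variational problems associated with Trudinger--Moser type inequalities in $\R^N$}, Math. Ann. {\bf 351} (2011) 781--804.
\bibitem{Kr} A. Krist\'aly, \emph{New geometric aspects of Moser--Trudinger inequalities on Riemannian manifolds: the non-compact case}, arXiv:1502.01439.
\bibitem{Lee} D. A. Lee, \emph{Geometric Relativity}, Grad. Stud. Math. 201, Amer. Math. Soc., 2019.
\bibitem{LL} J. Li and G. Lu, \emph{Critical and subcritical Trudinger--Moser inequalities on complete noncompact Riemannian manifolds}, Adv. Math. {\bf 389} (2021) 107915.
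\bibitem{LL2} J. Li and G. Lu, \emph{Optimal Trudinger--Moser inequalities on complete noncompact Riemannian manifolds: revisit of the argument from the local inequalities to global ones}, arXiv:2601.10996.
\bibitem{Li} Y. Li, \emph{Extremal functions for the Moser--Trudinger inequalities on compact Riemannian manifolds}, Sci. China Ser. A {\bf 48} (2005) 618--648.
\bibitem{LR} Y. Li and B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^n$}, Indiana Univ. Math. J. {\bf 57} (2008) 451--480.
\bibitem{Lin} K.-C. Lin, \emph{Extremal functions for Moser's inequality}, Trans. Amer. Math. Soc. {\bf 348} (1996) 2663--2671.
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, I, II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984) 109--145, 223--283.
\bibitem{LZ} G. Lu and M. Zhu, \emph{A sharp Trudinger--Moser type inequality involving $L^n$ norm in the entire space $\R^n$}, arXiv:1703.00901.
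\bibitem{MT} P. Miao and L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, arXiv:1408.3893.
\bibitem{MQ} C. Morpurgo and L. Qin, \emph{Sharp Sobolev and Moser--Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below}, arXiv:2602.09677.
\bibitem{Mo} J. Moser, \emph{A sharp form of an inequality by N. Trudinger}, Indiana Univ. Math. J. {\bf 20} (1970/71) 1077--1092.
\bibitem{Na} S. Nardulli, \emph{The isoperimetric profile of a smooth Riemannian manifold for small volumes}, Ann. Global Anal. Geom. {\bf 36} (2009) 111--131.
\bibitem{Ng} V. H. Nguyen, \emph{Extremal functions for the Moser--Trudinger inequality of Adimurthi--Druet type in $W^{1,N}(\R^N)$}, arXiv:1702.07970.
\bibitem{Ruf} B. Ruf, \emph{A sharp Trudinger--Moser type inequality for unbounded domains in $\R^2$}, J. Funct. Anal. {\bf 219} (2005) 340--367.
\bibitem{Sch} R. Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. 1365, Springer, 1989, 120--154.
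\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. {\bf 65} (1979) 45--76.
\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. {\bf 111} (1964) 247--302.
\bibitem{Shi} Y. Shi, \emph{The isoperimetric inequality on asymptotically flat manifolds with nonnegative scalar curvature}, Int. Math. Res. Not. (2016) 7038--7050.
\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations {\bf 51} (1984) 126--150.
\bibitem{T} N. S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. {\bf 17} (1967) 473--483.
\bibitem{Ya} Y. Yang, \emph{Trudinger--Moser inequalities on complete noncompact Riemannian manifolds}, arXiv:1112.0724.
\bibitem{Zh} Q. S. Zhang, \emph{Extremal of Log Sobolev inequality and $W$ entropy on noncompact manifolds}, arXiv:1105.1544.
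\end{thebibliography}
\end{document}
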